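\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\nk}{\nabla_{\!\kappa}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\sw}{\mathsf w}
\newcommand{\vs}{\varsigma}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \emph{#1}\par\smallskip}

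\begin{document}

\title{Finite-time blow-up from small data for the two-phase porous media limit of the Baer--Nunziato and Kapila systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crin-Barat, Shou and Tan obtained a compressible two-phase porous media system as the high-friction limit of the Baer--Nunziato and Kapila models, and solved it globally for data that are small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. We prove that smooth solutions of this system can blow up in finite time in every dimension $d\ge2$. The data may be arbitrarily close to a constant equilibrium in $\dot H^{d/2-1}\cap\dot H^m$, for any $m$. In particular, there are arbitrarily small data in $H^m(\R^2)$ that blow up, and the low-frequency space in the global theory is sharp. The gradient of the volume fractions becomes infinite while the solution stays uniformly close to the equilibrium. As a consequence, the estimates that are uniform in the friction parameter fail for these data in both hyperbolic models.

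The proof uses a cascade of Saffman--Taylor instabilities. It has three main ingredients: an energy inequality for a problem that is backward in the composition and forward in the pressure, a smoothing argument based on tangential regularity, and a passage from the incompressible to the compressible system after finitely many steps of the cascade.
\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification---}} 35Q35; 35B44; 76S05; 76T17

\section{Introduction}

\subsection{Models and motivations}

The models of Baer--Nunziato \cite{BN} and Kapila et al.\ \cite{Ka} describe mixtures of two compressible fluids. With one common velocity (see \cite{BH}), a friction force and a diffusive scaling of time, the first of them reads
\begin{equation}\tag{$\mathrm{BN}_\tau$}\label{BN}
\left\{\begin{aligned}
&\partial_s\beta_++V\cdot\nabla\beta_+=\frac{\beta_+\beta_-}{\varepsilon\tau}\big(P_+(\varrho_+)-P_-(\varrho_-)\big),\\
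&\partial_s(\beta_\pm\varrho_\pm)+\div(\beta_\pm\varrho_\pm V)=0,\\
&\tau^2\partial_s(\varrho V)+\tau^2\div(\varrho V\otimes V)+\nabla\Pi+\varrho V=0,\qquad x\in\R^d .
\end{aligned}\right.
\end{equation}
The volume fractions satisfy $\beta_++\beta_-=1$. The total density and pressure are $\varrho=\beta_+\varrho_++\beta_-\varrho_-$ and $\Pi=\beta_+P_++\beta_-P_-$, where $P_\pm(\varrho_\pm)=A_\pm\varrho_\pm^{\gamma_\pm}$ with $A_\pm>0$ and $\gamma_\pm\ge1$. In the Kapila system $(\mathrm K_\tau)$, the first equation is replaced by the constraint $P_+=P_-$. Letting $\tau\to0$ gives the two-phase porous media system
\begin{equation}\tag{PM}\label{PM}
\partial_s(\beta_\pm\varrho_\pm)+\div(\beta_\pm\varrho_\pm V)=0,\qquad
\nabla\Pi+\varrho V=0,\qquad \Pi=P_+(\varrho_+)=P_-(\varrho_-).
\end{equation}
Its constant equilibria are given by
\begin{equation}\label{eq}
0<\bar\beta_\pm<1,\qquad \bar\beta_++\bar\beta_-=1,\qquad P_+(\bar\varrho_+)=P_-(\bar\varrho_-)=:\bar\Pi>0 .
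\end{equation}

Building on \cite{BCT}, Crin-Barat, Shou and Tan \cite{CST} proved that the three systems have global solutions when the initial perturbation of \eqref{eq} is small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. Their bounds are uniform for $\varepsilon\le\tau\le1$, and they justify the limits with rates. Further results on pressure relaxation can be found in \cite{BCG1,BCG2}.

Two basic questions remain. The first is whether \eqref{PM} is globally regular. For one phase it reduces to the porous medium equation, whose smooth solutions with density bounded above and below are global. For related one-fluid models, global regularity of the limit has recently led to large global solutions under strong friction \cite{CJ,PSX}. The second question is whether the low-frequency space $\dot B^{d/2-1}_{2,1}$ is needed. For the damped isentropic Euler equations, smallness in $\dot B^{d/2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ suffices \cite{CD}. In \cite[Remark 3.2]{CST}, the additional assumption serves to control one product involving the undamped mass fraction. We show that \eqref{PM} is not globally regular, and that global regularity fails for small data once this assumption is slightly weakened.

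The closest earlier results concern the incompressible porous media equation (IPM). C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} found a cascade of nearly parallel layers which produces a singularity in the presence of a source; see also \cite{ABC}. Zheng \cite{Zh} and Dai \cite{Da} removed the source on $\mathbb T^2$, adapting ideas from the construction \cite{OA} for the Euler equations. We use the amplification mechanism of \cite{CMZ}. From \cite{OA,Zh,Da} we take the ideas of iterating exact solutions and of using a one-sided wave profile to obtain backward stability. The theorems of these papers do not apply to \eqref{PM} and are not used below. In \eqref{PM} there is no gravity, the instability is driven by a decaying pressure gradient, and the pressure solves an irreversible parabolic equation.

\subsection{Outline of the paper}

The results are stated in Section \ref{s:main}, and the method is described in Section \ref{s:strat}. Section \ref{s:2} rescales the system and introduces the tools. Section \ref{s:3} treats the linearized problem, and Section \ref{s:4} the nonlinear problem with prescribed final composition. Section \ref{s:5} carries out one step of the cascade. The main results are proved in Section \ref{s:6}.

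\medskip
\textbf{Notations.} We fix $T=5$, $Q=(0,T)\times\R^d$ and $m_0=2d+10$. The norm of $L^2(Q)$ is written $\|\cdot\|$. The smooth radial function $\chi$ takes values in $[0,1]$, is supported in the unit ball $B_1$, and equals $1$ on $B_{1/2}$. We set $(\nabla v)_{ij}=\partial_jv_i$ and denote by $\PP_\xi$ the orthogonal projection onto $\xi^\perp$. The parameters $M$ and $N$ are at least $2$, so that multiplicative constants can be absorbed in the powers $M^C$ and $N^C$.

\subsection{Main results}\label{s:main}

\begin{theorem}\label{thm}
Let $d\ge2$, and let $(\bar\beta_\pm,\bar\varrho_\pm)$ satisfy \eqref{eq} with $\bar\varrho_+\ne\bar\varrho_-$. For every integer $m>\frac d2+1$ and every $\eta>0$, there exist $S_*\in(0,\infty)$ and a solution of \eqref{PM} with
$(\beta_\pm-\bar\beta_\pm,\varrho_\pm-\bar\varrho_\pm)\in C([0,S_*);H^\infty(\R^d))$
such that
\begin{equation}\label{small}
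\|(\beta_\pm-\bar\beta_\pm,\varrho_\pm-\bar\varrho_\pm)(0)\|_{\dot H^{\frac d2-1}\cap\dot H^m}\le\eta
\qquad\text{and}\qquad
\lim_{s\uparrow S_*}\|\nabla\beta_+(s)\|_{L^\infty}=\infty .
\end{equation}
Moreover,
\[
\sup_{s<S_*}\|(\beta_\pm-\bar\beta_\pm,\ \varrho_\pm-\bar\varrho_\pm,\ V,\ \div V)(s)\|_{L^\infty}\le\eta,
\]
and $(\beta_\pm,V)$ stays bounded in $C^{0,\alpha}(\R^d)$ for every $\alpha<1$.
\end{theorem}

\begin{remark}
For $d=2$, the norm in \eqref{small} is that of $H^m(\R^2)$. In any dimension, it controls the $\dot B^{\sigma}_{2,1}$ norm for $\frac d2-1<\sigma<m$. Hence the global existence theorem \cite[Theorem 1.3]{CST} becomes false if $\dot B^{d/2-1}_{2,1}$ is replaced by $\dot B^\sigma_{2,1}$ with any $\sigma>\frac d2-1$, or even by $\dot B^{d/2-1}_{2,2}$. Smallness of additional derivatives does not help. When $\gamma_+\neq\gamma_-$, as in \cite{CST}, the condition $\bar\varrho_+\ne\bar\varrho_-$ excludes a single value of $\bar\Pi$.
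\end{remark}

The theorem has the following consequence for the hyperbolic models.

\begin{corollary}\label{cor}
Let $\tau_n\to0$ and $\varepsilon_n\tau_n\to0$. There is no sequence of classical solutions of $(\mathrm{BN}_{\tau_n})$, or of $(\mathrm K_{\tau_n})$, on $[0,S_*]\times\R^d$ which has the initial volume fractions and densities of Theorem \ref{thm} and satisfies
\begin{equation}\label{unif}
\sup_n\Big(\|(\log\beta^n_\pm,\log\varrho^n_\pm)\|_{L^\infty(0,S_*;W^{1,\infty})}+\|V^n\|_{L^2(0,S_*;W^{1,\infty})}\Big)<\infty .
\end{equation}
\end{corollary}

For the data considered in \cite{CST}, the bound \eqref{unif} follows from Theorems 1.1 and 1.2 of that paper. Whether the hyperbolic solutions themselves blow up for a fixed $\tau>0$ is not decided here.

\subsection{Difficulties and strategies}\label{s:strat}

The mass fraction $Y$ is transported, and the mobility $1/\varrho$ depends on it. A pressure gradient therefore acts on $Y$ as a buoyancy $b$. A short wave with normal $\xi$ grows at the rate
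\[
\lambda=\nabla Y\cdot\PP_\xi b .
\]
This is the instability of Saffman and Taylor \cite{ST}. Suppose that a layer has a gradient of size $h$, at a small angle $\theta$ to $b$. Its shear turns the normal of a shorter wave and amplifies that wave by a factor $e^{c/\theta}$ in a time of order $(h\theta^2)^{-1}$ \cite{CMZ}. The amplified wave becomes the next layer. We prescribe $Y$ at the blow-up time as a lacunary sum of such layers, and prove that the solution is smooth at all earlier times. There are three difficulties.

First, the pressure cannot be solved backward. We must prescribe $Y$ at the final time and the pressure at the initial time. If $\nabla Y\approx gb$ with $g>0$, the linearized problem has an indefinite energy which is almost increasing, as in mean field games \cite{LL}. This controls the solution up to the $L^2$ norm of the pressure. We remove that norm by comparison with the previous stage.

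Second, each new layer must be small in every $C^l$ norm before it is amplified. We use only a first-order approximate solution, without a Gevrey expansion. The exact solution is smooth along the wave fronts, as in the theory of striated regularity \cite{Ch}. Its normal derivatives then satisfy scalar differential equations with the same rate $\lambda$.

Third, the instability is driven by the time integral of $\nabla\Pi$. For the heat equation, this integral is controlled by the $\dot B^{d/2-1}_{2,1}$ norm of the data, but not by the $\dot H^{d/2-1}$ norm. The divergence is only logarithmic, so the constants of the compressible problem become very large as the data become small. We therefore run finitely many steps in the incompressible limit, where the constants are uniform. We turn on the compressibility once the frequency exceeds all of these constants.

\section{Functional framework and tools}\label{s:2}

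\subsection{Reformulation and background pressure}

Let $\bar z$ be the equilibrium value of $\beta_+\varrho_+/\varrho$. Set $z=\beta_+\varrho_+/\varrho-\bar z$ and $\pi=\Pi-\bar\Pi$. The map $(\beta_+,\Pi)\mapsto(z,\pi)$ is a smooth change of variables, and \eqref{PM} is equivalent to
\begin{equation}\label{zp}
\partial_sz+V\cdot\nabla z=0,\qquad V=-\cK\nabla\pi,\qquad \cA\,(\partial_s\pi+V\cdot\nabla\pi)+\div V=0,
\end{equation}
where
\[
\cK(z,\pi)=\frac1\varrho=\frac{\bar z+z}{P_+^{-1}(\bar\Pi+\pi)}+\frac{1-\bar z-z}{P_-^{-1}(\bar\Pi+\pi)},\qquad \cA(z,\pi)=-\partial_\pi\log\cK>0 .
\]
We have $\cK(z,0)=\bar K+\bar K'z$ with $\bar K'=\bar\varrho_+^{-1}-\bar\varrho_-^{-1}$. Exchanging the phases if necessary, we assume that $\bar K'>0$.

\begin{lemma}\label{l:base}
Let $\nu,\eta>0$. There exist $T_1>0$ and, for small $\kappa\ge0$, functions $\Phi^\kappa=\Phi^0+O(\kappa)$ in $C^\infty([0,T_1];H^\infty)$ such that $(z,\pi)=(0,\kappa\Phi^\kappa(\kappa^2s,\kappa x))$ solves \eqref{zp}, and
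\[
\|\Phi^0(t')\|_{\dot H^{\frac d2-1}}\le\eta,\qquad \nu\bar K'\nabla\Phi^0(t',0)=\psi(t')e_d,\qquad \psi>0,\qquad\int_0^{T_1}\psi\,dt'=T .
\]
\end{lemma}

\begin{proof}
The equation for $\Phi^\kappa$ is
\[
\cA(0,\kappa\Phi)\big(\partial_{t'}\Phi-\kappa\cK(0,\kappa\Phi)|\nabla\Phi|^2\big)=\div(\cK(0,\kappa\Phi)\nabla\Phi).
\]
This is a regular perturbation of a heat equation. For fixed data in $H^\infty$ and a fixed time interval, the usual energy estimates give existence for small $\kappa$, and $\Phi^\kappa-\Phi^0=O(\kappa)$.

Let $\widehat\Phi_*$ be $-i\xi_d$ times a nonzero, nonnegative radial bump supported in $\{1<|\xi|<2\}$. Take the data
\[
\frac{C_1}{\nu L}\sum_{i=1}^L2^{-i}\Phi_*(2^{-i}x).
\]
The summands are orthogonal in $\dot H^{d/2-1}$ and have equal norms. So the norm of the data is at most $\eta$ for large $L$. The heat evolution of each summand has, at $x=0$, a gradient which is a positive multiple of $e_d$. The integral of this multiple over $t'\in(0,\infty)$ does not depend on $i$. For large $C_1$, independent of $L$, we get $\int_0^\infty\psi>T$. This determines $T_1$.
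\end{proof}

\subsection{The rescaled system}

We use the time $t=\int_0^{\kappa^2s}\psi\in[0,T]$ and regard $t'$ and $\psi$ as functions of $t$. We move the origin to $x_0(t)=-\bar K(\nu\bar K')^{-1}te_d$. Let $\Phi$ and $\Phi'$ be the values of $\Phi^\kappa$ and $\nabla\Phi^\kappa$ at $(t',\kappa(x+x_0))$. Set
\begin{equation}\label{scale}
z=\nu Y,\qquad\pi=\kappa\Phi+\kappa^2\psi\,p,\qquad V=\kappa^2\psi\,(v+\dot x_0).
\end{equation}
With $D_t=\partial_t+v\cdot\nabla$, System \eqref{zp} becomes
\begin{equation}\tag{$\mathrm S_\kappa$}\label{S}
D_tY=0,\qquad v=-K\nabla p-F,\qquad\kappa^2a\,\partial_tp+\div v=\kappa c,
\end{equation}
where
\[
K=\cK(z,\pi),\quad a=\psi\cA(z,\pi),\quad F=\frac{K\Phi'}{\psi}+\dot x_0,\quad
c=-\cA\big(\partial_t\Phi+\dot\psi\,\kappa p+\kappa v\cdot(\Phi'+\psi\nabla p)\big).
\]
We write
\[
\nk p=(\kappa p,\nabla p),\qquad\nk^*(G_0,G')=\kappa G_0-\div G',\qquad U=(Y,\nk p).
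\]
Then $K,a,F$ are functions of $(t,x,Y,\kappa p)$, and $v,c$ are functions of $(t,x,U)$.

We make two modifications. Let $R_0=1+T(2\bar K+2)$ and $\chi_0(x)=\chi(x/(2R_0))$. Let $\vartheta(t)$ be smooth and nondecreasing, with $\vartheta=0$ for $t\le\frac12$ and $\vartheta=1$ for $t\ge1$. First, in $K,a,F,c$ we replace $Y$ by $\vartheta\chi_0Y$. Second, with $F_0=F(t,x,0)$, we subtract $(1-\chi_0)F_0$ from $F$ and add $\kappa^{-1}\div((1-\chi_0)F_0)$ to the function $c$. The second modification changes neither the pressure equation nor the velocity in $B_{R_0}$. Hence a solution of the modified system, with $Y$ supported in $B_{R_0}$, gives a solution of \eqref{zp} for $t\ge1$.

From now on, \eqref{S} denotes the modified system. We include its limit $\kappa=0$, for which
\[
K=\bar K+\nu\bar K'\vartheta\chi_0Y,\qquad F=\vartheta\chi_0Ye_d,\qquad\div v=0,
\]
and we may take $a=1$, $c=0$.

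By Lemma \ref{l:base}, $\nabla F_0=O(\kappa)$ everywhere and $F_0=O(\kappa)$ on $B_{2R_0}$. Let
\[
\omega(x)=\kappa+\langle x\rangle^{-d}.
\]
For $|U|\le1$, $\nu\le\nu_0$ and $\kappa\le\kappa_0(\nu,\eta)$, the formulas above give the following properties.
\begin{itemize}
\item[(P1)] The functions $K,a,F,c$ are bounded with all their derivatives, $K$ and $a$ are bounded below, and $|v|\le2\bar K+2$. None of them depends on $Y$ if $t\le\frac12$ or $|x|\ge2R_0$. The function $U=0$ is a solution.
\item[(P2)] The functions $K$ and $F$ differ from their values at $\kappa=0$ by $O(\kappa)$. We have $a=\bar a(t)+O(\omega)$ with $\bar a>0$, and $\partial c/\partial(\nabla p)=O(\kappa)$. The same bounds hold for all derivatives. Finally, $F(t,x,0)$ and $c(t,x,0)$ vanish for $|x|\ge2R_0$.
\end{itemize}
All constants below may depend on the bounds in (P1)--(P2). \emph{For $\kappa=0$ they are independent of $\nu$ and $\eta$. For $\kappa>0$ they depend on $\nu$ and $\eta$, but not on $\kappa$.}

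\subsection{States, flows and anisotropic norms}

A \emph{state} is a function $U=(Y,\nk p)\in H^{m_0}(Q)$ such that $p=0$ for $t\le\frac12$ and
\[
[U]:=\|U\|_{L^\infty}+\|D_tU\|_{L^\infty}+\|\div v\|_{L^\infty}\le1,
\]
where $v=v(t,x,U)$. In Sections \ref{s:3}--\ref{s:5}, a \emph{solution} is a state satisfying \eqref{S}. We define the buoyancy
\[
b=-\partial_Yv=\partial_YK\,\nabla p+\partial_YF .
\]
The flow $X(t,y)$ of $v$ is normalized by $X(T,y)=y$, and $y$ is called the label. We put $J=\det\nabla X$ and
\[
\cD(U)=\sup_Q\big(|\nabla X|+|(\nabla X)^{-1}|\big).
\]
By variation of constants, the higher derivatives of $X$ are bounded by polynomials in $\cD(U)$ and in the $C^l$ norms of $v$.

\begin{definition}
A state is \emph{$M$-stratified} if there exist a Lipschitz function $g:Q\to[1,M]$ and a function $\Gamma:(0,T)\to[1,M]$ such that
\begin{equation}\label{strat}
|\nabla Y-gb|^2\le\Gamma g,\qquad D_tg\le\Gamma g,\qquad\int_0^T\Gamma\,dt\le\log M .
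\end{equation}
\end{definition}

Completing the square, we see that \eqref{strat} implies
\begin{equation}\label{lam}
\nabla Y\cdot\PP_\xi b=g|\PP_\xi b|^2+(\nabla Y-gb)\cdot\PP_\xi b\ge-\Gamma\qquad\text{for all }\xi\ne0 .
\end{equation}

Let $E_1,\dots,E_l$ be directional derivatives of $X$ with respect to $y$, so that $D_tE_i=E_i\cdot\nabla v$. If $D_tY=0$, the Leibniz formula gives
\begin{equation}\label{frame}
D_t\big(\nabla^lY[E_1,\dots,E_l]\big)=-\sum_{I\subset\{1,\dots,l\},\ |I|\ge2}\nabla^{l+1-|I|}Y\big[\nabla^{|I|}v[E_I],E_{I^c}\big].
\end{equation}
The terms with $|I|=1$ have cancelled.

Given a flow $X$, a number $k\ge1$ and an orthonormal basis $(n_1,\dots,n_{d-1},n)$, we define in the variables $(t,y)$
\[
Z_0=\partial_t,\qquad Z_i=n_i\cdot\nabla_y\quad(1\le i<d),\qquad Z_d=k^{-1}n\cdot\nabla_y,\qquad
\|u\|_{l,k}=\sum_{|\alpha|\le l}\|Z^\alpha(u\circ X)\| .
\]
Stretching the variable $n\cdot y$ by $k$ turns these norms into ordinary Sobolev norms. Hence, for $m\ge m_0$,
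\begin{equation}\label{sob}
\begin{aligned}
&\|Z^\alpha u\|_{L^\infty}\le Ck^{1/2}\|u\|_{m,k}&&\text{if }|\alpha|\le m-d,\\
&\|Z^\alpha u\,Z^{\alpha'}u'\|\le Ck^{1/2}\|u\|_{m,k}\|u'\|_{l,k}&&\text{if }|\alpha|,|\alpha'|\le l\le m,\quad|\alpha|+|\alpha'|\le l+1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:hardy}
For $0<\kappa\le1$, we have $\|\omega q\|_{L^2}\le C\log(e/\kappa)\|\nk q\|_{L^2}$. Consequently, let $G=(G_0,G')\in L^2$, and let $|\mathsf m|\le1$ and $|\nabla\mathsf m|\le\omega$. Then both $\omega G_0$ and $\mathsf m\nk^*G$ can be written as $\nk^*\widetilde G$, with $\|\widetilde G\|_{L^2}\le C\log(e/\kappa)\|G\|_{L^2}$.
\end{lemma}

\begin{proof}
The frequencies $|\xi|\ge1$ of $q$ are controlled in $L^2$ by $\nabla q$. The remaining part is bounded in $L^\infty$ by
\[
C\Big(\int_{|\xi|\le1}\frac{d\xi}{\kappa^2+|\xi|^2}\Big)^{1/2}\|\nk q\|_{L^2}.
\]
Since $\langle x\rangle^{-d}\in L^2$, the first assertion follows. The second follows by duality: $\widetilde G$ is obtained by applying $\nk(\kappa^2-\Delta)^{-1}$.
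\end{proof}

\section{Analysis of the linearized system}\label{s:3}

Let $U$ be a state and $\iota\in[0,1]$. For $W=(\sigma,\nk q)\in L^2(Q)$, we consider
\begin{equation}\label{L}
\left\{\begin{aligned}
&D_t\sigma+\iota\,w\cdot\nabla Y=S_1,&&\sigma(T)=\sigma_T,\\
&\kappa^2a\,\partial_tq+\div w+\kappa\,\ell\cdot W=\nk^*S_2,\qquad&&\kappa q(0)=0,
\end{aligned}\right.
\end{equation}
where
\[
w=(\partial_Uv)W=-K\nabla q-\sigma b+O(|\kappa q|),\qquad \ell=\kappa\partial_tp\,\partial_Ua-\partial_Uc=O(1).
\]
For $\iota=1$, this is the linearization of \eqref{S}. Let $\cS=\|S_1\|+\|S_2\|+\|\sigma_T\|_{L^2}$. We denote by $\cB(U)$ the best constant such that
\[
\|W\|\le\cB(U)\,\cS\qquad\text{for all $\iota\in[0,1]$ and all solutions of \eqref{L}.}
\]
For $\iota=0$ the problem is triangular, hence solvable. The coupling term is bounded on $L^2$. By the method of continuity, \eqref{L} is uniquely solvable for all $\iota$ whenever $\cB(U)<\infty$.

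We also use \eqref{L} in the labels of a flow $X$, which need not be the flow of $v$. Writing again $W=(\sigma,\kappa q,\nabla_yq)$, the Piola identity gives
\begin{equation}\label{Lag}
\partial_t\sigma+\sw\cdot\nabla_y\sigma+\cM_1W=S_1,\qquad
\kappa^2\partial_tq+(Ja)^{-1}\nk^*(\cM_2W-\widetilde S_2)=0 .
\end{equation}
Here $\sw=(\nabla X)^{-1}(v-\partial_tX)$, and $\widetilde S_2$ is the Piola transform of $S_2$. The matrices $\cM_i$ are smooth functions of $t$, $X$, $\partial_tX$, $(\nabla X)^{\pm1}$, $U$ and $\nabla_{t,x}U$. If $\kappa=0$, the factor $(Ja)^{-1}$ is omitted. If $\kappa\ge M^{-1}$, it can be moved inside $\nk^*$, at the cost of terms containing $\kappa^{-1}\nabla(Ja)^{-1}$ in $\cM_2$ and $\widetilde S_2$.

\subsection{The forward--backward energy inequality}

\begin{proposition}\label{p:energy}
The second line of \eqref{L} implies
\begin{equation}\label{forward}
\|\kappa q\|_{L^\infty(0,T;L^2)}+\|\nk q\|\le C(\|\sigma\|+\|S_2\|).
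\end{equation}
If $U$ is $M$-stratified, every solution of \eqref{L} satisfies
\begin{equation}\label{fred}
\|W\|\le M^C(\cS+\|\kappa q\|).
\end{equation}
\end{proposition}

\begin{proof}
Set $w_0=-K\nabla q-\sigma b$. Multiply the second equation by $q$, and use $\partial_ta=D_ta+a\div v-\div(av)$ and $[U]\le1$. This gives
\begin{equation}\label{qid}
\frac{d}{dt}\,\frac{\kappa^2}2\int aq^2=\int w_0\cdot\nabla q+O\big(\|W\|_{L^2}\|(S_2,\kappa q)\|_{L^2}\big).
\end{equation}
Gr\"onwall's lemma yields \eqref{forward}.

Let $g_\iota=1+\iota g$. Then $|\iota\nabla Y-g_\iota b|^2\le C\Gamma g_\iota$ and $D_tg_\iota\le\Gamma g_\iota$. Multiplying the first equation by $\sigma/(g_\iota K)$, we find
\[
\frac{d}{dt}\,\frac12\int\frac{\sigma^2}{g_\iota K}\ge-\int\frac{\sigma b\cdot w_0}K-\frac12\int\frac{|w_0|^2}K-C\Gamma\int\frac{\sigma^2}{g_\iota K}-M^C\|W\|_{L^2}\|(S_1,\kappa q)\|_{L^2}.
\]
The first term on the right equals $\int|w_0|^2/K+\int w_0\cdot\nabla q$. We subtract \eqref{qid} and set
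\[
\mathcal E=\frac12\int\frac{\sigma^2}{g_\iota K}-\frac{\kappa^2}2\int aq^2 .
\]
For a large constant $C_1$, we obtain
\[
\mathcal E'+C_1\Gamma\mathcal E\ge\frac12\int\frac{|w_0|^2}K+\int\frac{\sigma^2}{g_\iota K}-M^C\|W\|_{L^2}\|(S_1,S_2,\kappa q)\|_{L^2}.
\]
The boundary conditions give $\mathcal E(0)\ge0$ and $\mathcal E(T)\le C\|\sigma_T\|_{L^2}^2$. The integrating factor lies between $1$ and $M^{C_1}$. Integration in time and Young's inequality prove \eqref{fred}.
\end{proof}

\subsection{Recovering the low frequencies of the pressure}

If $\kappa=0$, then \eqref{fred} says that $\cB(U)\le M^C$. For $\kappa>0$, we remove the term $\|\kappa q\|$ in two situations.

\begin{lemma}\label{l:compare}
Let $\kappa\ge M^{-1}$, and let $U$ be a solution with $\cB(U),\cD(U),\|U\|_{H^{m_0}}\le M$. Let $U'$ be an $M$-stratified state such that
\[
|\nabla_{t,x}U'|\le M,\qquad|U'-U|+|\div(v'-v)|\le r\qquad\text{on }Q.
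\]
Assume also that $|\nabla_{t,x}(U'-U)|\le r$ at the points $X(t,y)$ with $|y|\ge r$, where $X$ is the flow of $U$. If $r$ is smaller than a fixed negative power of $M$, then $\cB(U')\le M^C$.
\end{lemma}

\begin{proof}
Write both linear systems in the form \eqref{Lag}, in the labels of $U$, with the factor moved inside $\nk^*$. For $U$, the coefficients $\cM_i$ have Lipschitz norm at most $M^C$, and $\sw=0$. For $U'$,
\[
|\cM_i'-\cM_i|\le M^C(r+\mathbf 1_{B_r}),\qquad|\sw'|+|\div_y\sw'|\le M^Cr .
\]
Let $\cJ$ be a mollifier in $y$ at scale $r^{1/2}$. Since $\|\cJ\mathbf 1_{B_r}\|_{L^2\to L^2}\le Cr^{d/4}$, the operators
\[
[\cJ,\cM_i],\qquad\cJ(\cM_i'-\cM_i),\qquad\cJ\,\sw'\cdot\nabla_y
\]
have norm at most $M^Cr^{1/2}$ on $L^2$. If $W$ solves the problem for $U'$, then $\cJ W$ solves the problem for $U$, with data of size $M^C(\cS+r^{1/2}\|W\|)$. Moreover, $\|q-\cJ q\|\le Cr^{1/2}\|\nabla_yq\|$. Using $\cB(U)\le M$, we get
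\[
\|\kappa q\|\le M^C(\cS+r^{1/2}\|W\|).
\]
Insert this into \eqref{fred} for $U'$ and absorb the last term.
\end{proof}

\begin{lemma}\label{l:smallk}
Let $U$ be an $M$-stratified state with $|\nabla_{t,x}U|\le M$. If $\kappa$ is smaller than a fixed negative power of $M$, then $\cB(U)\le M^C$.
\end{lemma}

\begin{proof}
By (P1)--(P2), the second equation of \eqref{L} reads
\[
\kappa^2\partial_t(aq)-\bar K\Delta q=\nk^*(S_2+G_1+G_2),\qquad|G_1|\le M^C\omega|W|,\qquad|G_2|\le C|\kappa q| .
\]
Let $\cJ=\chi(\kappa^{-1/2}D)$ and $\tilde q=\cJ(aq)$. Bernstein's inequalities and Lemma \ref{l:hardy} give, at each time,
\[
\|\cJ G_1\|_{L^2}+\|\nk(\tilde q-\bar a\cJ q)\|_{L^2}+\|\kappa(1-\cJ)q\|_{L^2}\le M^C\kappa^{1/4}\|W\|_{L^2}.
\]
Hence $\kappa^2\partial_t\tilde q-\bar K\bar a^{-1}\Delta\tilde q=\nk^*G_3$, with
\[
\|G_3\|_{L^2}\le C\|(S_2,\kappa\tilde q)\|_{L^2}+M^C\kappa^{1/4}\|W\|_{L^2}.
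\]
The energy estimate for this heat equation gives $\|\kappa q\|\le C\cS+M^C\kappa^{1/4}\|W\|$. We conclude with \eqref{fred}.
\end{proof}

\section{Well-posedness for the nonlinear forward--backward problem}\label{s:4}

\subsection{Higher regularity}

The next lemma prevents any loss of derivatives from one stage to the next.

\begin{lemma}\label{l:reg}
Let $\kappa=0$ or $\kappa\ge M^{-1}$, and let $m\geq m_0$. If $U$ is a solution with
\[
\cB(U),\ \cD(U),\ \|U\|_{H^{m_0}(Q)},\ \|Y(T)\|_{H^m}\le M,
\]
then $\|U\|_{H^m(Q)}\le M^{C_m}$.
\end{lemma}

\begin{proof}
Suppose that the bound holds in $H^l(Q)$, where $m_0\le l<m$. In this proof, bounded means bounded by $M^C$. With $E_i$ as in \eqref{frame}, set
\[
\sigma=\nabla^lY[E_1,\dots,E_l],\qquad q=\nabla^lp[E_1,\dots,E_l].
\]
The difference $\nabla^lv[E_1,\dots,E_l]-w$ contains only derivatives of $U$ of order at most $l-1$. So do the terms of \eqref{frame} with $|I|<l$. Since $l\ge m_0$, in each product all factors but one are controlled in $L^\infty$, even after one more differentiation. Thus $(\sigma,q)$ solves \eqref{L} with $\iota=1$, with $S_1$ bounded in $L^2(0,T;H^1)$, and with $\sigma_T$ bounded in $H^1$. The second right-hand side contains derivatives of $U$ of order at most $l$, and is bounded in $L^2(Q)$.

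Pass to \eqref{Lag} in the labels of $U$, where $\sw=0$, and take difference quotients in $y$. A difference quotient of an $L^2$ function is the divergence of a field with no larger norm. The commutators with the $\cM_i$ are bounded on $L^2$. The definition of $\cB(U)$ therefore bounds $\nabla\sigma$ in $L^2(Q)$, and hence $\nabla^{l+1}Y$. The equation $\partial_tY=-v\cdot\nabla Y$ then bounds $Y$ in $H^{l+1}(Q)$, by induction on the number of time derivatives.

Now divide the pressure equation by $a$ and apply $\partial^\alpha_{t,x}$, with $|\alpha|=l$. The function $\partial^\alpha p$ solves the second line of \eqref{L} with $\sigma=0$, and with a source $S_2$ bounded in $H^1(Q)$. It vanishes for $t\le\frac12$. Difference quotients in $(t,x)$ of the divided equation, together with \eqref{forward}, bound $\nk p$ in $H^{l+1}(Q)$.
\end{proof}

\subsection{Correction of approximate solutions}

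\begin{proposition}\label{p:corr}
Let $m\ge m_0$ and $k\ge1$. Let $X$ be the flow of a smooth field $v^0$, and define $J$, $Z$ and $\|\cdot\|_{l,k}$ by means of $X$. Let $U^a\in H^\infty(Q)$ be a state. Assume the following, for $|\alpha|\le m+2$.
\begin{itemize}
\item[(i)] The derivatives $Z^\alpha$ of $v^0$, $(\nabla X)^{\pm1}$, $U^a$ and $\nabla_{t,x}U^a$ are bounded by $M$. Either $\kappa=0$ and $J=1$, or $\log(e/\kappa)\le M$ and $|Z^\alpha\nabla J|\le M\kappa$.
\item[(ii)] We have $(v^a-v^0)\cdot\nabla=\sum_{i=1}^d\sw_iZ_i$, with $|Z^\alpha\sw_i|\le\delta$.
\item[(iii)] Every $U'=(Y',\nk p')$ with $p'=0$ for $t\le\frac12$ and $\|U'-U^a\|_{m_0,k}\le\delta k^{-3/2}$ is a state, and $\cB(U')\le M$.
\item[(iv)] The residuals of $U^a$ in the first and third equations of \eqref{S} are $-S_1$ and $-\nk^*S_2$, where $S=(S_1,S_2)\in H^\infty$ and $\|S\|_{m,k}\le M\delta^2k^{-3/2}$.
\end{itemize}
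There is a constant $C_m$ such that, if $\delta\le M^{-2C_m}$, then \eqref{S} has a solution with $Y(T)=Y^a(T)$ and
\[
\|U-U^a\|_{m,k}\le M^{C_m}\delta^2k^{-3/2}.
\]
It is the only solution with this final value in the ball of {\rm(iii)}.
\end{proposition}

\begin{proof}
\step{Step 1: The iteration}
Let $U'=U^a+W'$ be as in (iii), with $W'\in H^\infty$ and $\|W'\|_{m,k}\le\delta k^{-3/2}$. By \eqref{sob},
\begin{equation}\label{W'}
|W'|+|\nabla_{t,x}W'|\le M^C\delta .
\end{equation}
Let a bar denote the average over the segment $[U^a,U']$. We define $W=(\sigma,\nk q)$ by $\sigma(T)=0$, $\kappa q(0)=0$ and
\begin{equation}\label{frozen}
\left\{\begin{aligned}
&(\partial_t+v'\cdot\nabla)\sigma+\nabla Y^a\cdot\overline{\partial_Uv}\,W=S_1,\\
&\kappa^2a'\partial_tq+\div(\overline{\partial_Uv}\,W)+\kappa\big(\kappa\partial_tp^a\,\overline{\partial_Ua}-\overline{\partial_Uc}\big)W=\nk^*S_2 .
\end{aligned}\right.
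\end{equation}
A fixed point of $W'\mapsto W$ gives a solution of \eqref{S}. By \eqref{W'}, this system is \eqref{L} at $U'$, up to sources of size $M^C\delta\|W\|$. So it is uniquely solvable, with constant $2M$, and \eqref{forward} holds for it. By (P1), $q=0$ for $t\le\frac12$.

The solution belongs to $H^\infty$. Indeed, in the labels of $U'$ there is no transport term. Difference quotients then give all spatial derivatives. The time derivatives follow from the first equation and \eqref{forward}.

\step{Step 2: Uniform estimate}
We claim that, for $1\le l\le m$,
\begin{equation}\label{high}
\|W\|_{l,k}\le M^C\mathcal R_l,\qquad\text{where}\quad\mathcal R_l=\|S\|_{m,k}+\|W\|_{l-1,k}+\delta\|W\|_{l,k}.
\end{equation}
Write \eqref{frozen} in the form \eqref{Lag}, in the labels of $X$, and apply $Z^\alpha$ with $|\alpha|=l$.

Each $\cM_i$ is the sum of a function whose $Z$-derivatives are bounded by $M^C$ and a function of norm at most $M^C\delta k^{-3/2}$ in $\|\cdot\|_{m,k}$. The transport term is $\sum(\sw_i+\sw_i')Z_i\sigma$, with $\|\sw_i'\|_{m,k}\le M^C\delta k^{-1/2}$. By \eqref{sob}, the corresponding commutators are bounded in $L^2$ by $M^C\mathcal R_l$.

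If $\kappa>0$, there remain the terms
\[
Z^{\alpha'}(Ja')^{-1}\ \nk^*Z^{\alpha-\alpha'}(\cM_2W-\widetilde S_2),\qquad0\ne\alpha'\le\alpha .
\]
The weights $\omega(X)$ and $\omega(y)$ are equivalent up to $M^C$. By (P2),
\[
(Ja')^{-1}=(Ja^a)^{-1}+\omega\,\mathsf m,\qquad\|\mathsf m\|_{m,k}\le M^C\delta k^{-3/2}.
\]
By (i), the $Z$-derivatives of $(Ja^a)^{-1}$ have gradients bounded by $M^C\omega$, so they are multipliers as in Lemma \ref{l:hardy}. For the other part, use $|\nk^*G|\le C(|G|+k|ZG|)$ and \eqref{sob}. Its contribution is $\omega$ times a function of norm at most $M^C\mathcal R_l$. By Lemma \ref{l:hardy}, all these terms have the form $\nk^*G$ with $\|G\|\le M^C\mathcal R_l$. This form is preserved when we multiply back by $Ja'$.

Thus $(Z^\alpha\sigma,Z^\alpha q)$ solves \eqref{frozen} with sources of size $M^C\mathcal R_l$. If $Z^\alpha$ contains no time derivative, then $Z^\alpha\sigma(T)=0$ and Step 1 applies. Otherwise, the first equation bounds $\|Z^\alpha\sigma\|$ directly by $M^C\mathcal R_l$, and \eqref{forward} bounds $\nk Z^\alpha q$. This proves \eqref{high}. By induction on $l$,
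\[
\|W\|_{m,k}\le M^{C_m}\delta^2k^{-3/2}\le\delta k^{-3/2}.
\]

\step{Step 3: Convergence and uniqueness}
Let $W_1,W_2$ be the images of $W_1',W_2'$. The coefficients of \eqref{frozen} are Lipschitz functions of $W'$, and $W_2$ satisfies \eqref{W'}. So $W_1-W_2$ solves \eqref{frozen} at $W_1'$, with sources of size $M^C\delta\|W_1'-W_2'\|$. The map is therefore a contraction in $L^2$. The iterates starting from $0$ converge, and the bound of Step 2 passes to the limit. The same estimate proves uniqueness.
\end{proof}

\section{Adding one layer}\label{s:5}

We use the scales
\[
k_j=\exp\big((j!)^2\big),\qquad\theta_j=(\log k_j)^{-2}.
\]
For a given $j$, we abbreviate
\[
N=k_j,\qquad r=N^{-j},\qquad k=k_{j+1},\qquad\theta=\theta_j,\qquad\theta_+=\theta_{j+1},\qquad R=\theta/\theta_+=(j+1)^4 .
\]
For each fixed $C$ and all large $j$,
\begin{equation}\label{scales}
R^C\le\log N,\qquad\theta_+^{-C}\le N,\qquad N^C\le r^{-1}\le k^{1/j},\qquad C\log k\le\theta^{-1}.
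\end{equation}

Let $0<h_+\le\theta_+^{-6}$. Let $H$ be the $2\pi$-periodization of $\varphi\mapsto h_+\chi(N\varphi)$. Let $f$ and $f_1$ be the periodic functions of mean zero such that $f_1'=f$ and $f'=H-\frac1{2\pi}\int_0^{2\pi}H$. Then
\begin{equation}\label{prof}
0\le H\le h_+,\qquad f'=H+O(N^{-3/4}).
\end{equation}
A \emph{layer of index $j+1$} is a function $k^{-1}\chi(y/r)f(kn\cdot y)$ with $|n|=1$.

\begin{definition}
Let $\Lambda\ge m_0$, and let $\kappa=0$ or $\kappa\ge N^{-\Lambda}$. A solution $U$ is \emph{of level $(j,\Lambda)$} if the following conditions hold.
\begin{itemize}
\item[(L1)] $Y(T)$ is a sum of layers with distinct indices, all at most $j$.
\item[(L2)] $U$ is $N^\Lambda$-stratified, and $\|\nabla_{t,x}g\|_{L^\infty},\ \|U\|_{H^{m_0}},\ \cB(U),\ \cD(U)\le N^\Lambda$.
\item[(L3)] There exist $h\in[\theta^{-2},\theta^{-6}]$ and an orthonormal basis, still written $(e_i)$, such that $b(T,0)=\mu e_d$ with $\mu>0$, and the following holds. Set
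\[
\Theta=\operatorname{diag}(\theta,\dots,\theta,1),\qquad\vs=\mu h\theta^2(T-t),\qquad[t_j,T]=\{0\le\vs\le2\}.
\]
Along $X(t,0)$, for $t\in[t_j,T]$, we have $g\ge h/\Lambda$, $|db/d\vs|\le\Lambda\theta^3$ and
\begin{equation}\label{window}
\Big|\frac{\Theta^{-1}\nabla Y}{h}-(e_1+e_d)\Big|+\Big|\frac{\Theta\,\nabla v\,\Theta^{-1}}{\mu h\theta^2}-(e_1-e_d)\otimes(e_1+e_d)\Big|\le\frac\Lambda j .
\end{equation}
\end{itemize}
\end{definition}

\begin{proposition}\label{p:step}
Let $U$ be of level $(j,\Lambda)$, with $[U]+|\mu-1|\le\frac13$. If $j\ge j_*(\Lambda)$, there is a solution $U^+$ of level $(j+1,m_0)$, with $h_+=R^6h$, which has the following properties.
\begin{itemize}
\item[(a)] $\|U^+-U\|_{L^\infty}\le k^{-1+C/j}$, $\ \|\nabla(U^+-U)\|_{L^\infty}\le k^{C/j}$ and $[U^+]\le[U]+k^{-1/5}$. Moreover, $|\nabla(U^+-U)|\le k^{-1/5}$ at the points $X(t,y)$ with $|y|\ge r$.
\item[(b)] For every $l$, if $j\ge j_*(\Lambda,l)$, then $\|U^+(t)-U(t)\|_{C^l}\le k^{-1/4}$ for $0\le t\le t_j$.
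\end{itemize}
\end{proposition}

The proof occupies the rest of this section. Constants may depend on $\Lambda$ and on the number of derivatives, and $j$ is large depending on both. We write $u\preceq u'$ if $u\le r^{-C}u'$. By \eqref{scales}, this loses at most a factor $k^{C/j}$.

By (L1), $\|Y(T)\|_{H^m}\le N^{C_m}$ for every $m$. Lemma \ref{l:reg} then shows that each derivative of $U$ and of $(\nabla X)^{\pm1}$ is bounded by a power of $N$.

\subsection{Amplification along the central trajectory}

Let $n=(e_d+\theta_+e_1)/(1+\theta_+^2)^{1/2}$. In the labels of $U$, define
\[
\xi=\nabla_x(n\cdot y),\qquad\lambda=\nabla Y\cdot\PP_\xi b,\qquad A(t,y)=\exp\Big(-\int_t^T\lambda(t'',y)\,dt''\Big).
\]
By \eqref{lam}, $A\le N^\Lambda$. Hence the derivatives of $A$, $\xi$ and $|\xi|^{-1}$ are also bounded by powers of $N$.

\begin{lemma}\label{l:ray}
At $y=0$, we have $\int_{t_j}^T\lambda\,dt\ge c_0/\theta$, with $c_0>0$ independent of $j$. There is a Lipschitz function $\gamma(t)\geq0$, vanishing for $t\le t_j$, such that $|\dot\gamma|\le N^C$ and
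\[
\sup\gamma+\int_0^T|\dot\gamma|\,dt\le C,\qquad|A\xi-\gamma e_d|\le C\theta\,\mathbf 1_{[t_j,T]}+N^{-1}\quad\text{for }|y|\le r .
\]
At $y=0$ and for $\vs\le\frac12$, we have $A=1+O(\vs)$, $\Theta^{-1}\xi=\Theta^{-1}n+O(\vs)$ and $\gamma=A\xi_d$.
\end{lemma}

\begin{proof}
Take $y=0$ and write $\zeta=\Theta^{-1}\xi=(\zeta',\zeta_d)$. Since $D_t\xi=-(\nabla v)^T\xi$, condition \eqref{window} gives
\[
\frac{d\zeta}{d\vs}=(\zeta_1-\zeta_d)(e_1+e_d)+O(|\zeta|/j),\qquad\zeta(0)=e_d+O(1/R).
\]
Hence $\zeta=e_d-\vs(e_1+e_d)+O(1/j)$ in $C^1([0,2])$. In particular, $\zeta_d$ has a single zero $\vs_0=1+O(1/j)$. Next,
\begin{equation}\label{proj}
\PP_\xi e_d=\frac{(-\theta\zeta_d\zeta',\ \theta^2|\zeta'|^2)}{\zeta_d^2+\theta^2|\zeta'|^2}.
\end{equation}
Using \eqref{window}, $b=\mu e_d+O(\theta^3)$ and $\vs^2+\vs(1-\vs)=\vs$, we find
\[
\tilde\lambda:=\frac{\lambda}{\mu h\theta^2}=\frac{\vs+O(1/j)}{\zeta_d^2+\theta^2|\zeta'|^2}+O(\theta).
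\]
Therefore
\[
|\tilde\lambda|\le C\quad\text{on }[0,\tfrac12],\qquad\tilde\lambda\ge\frac{C^{-1}}{(\vs-\vs_0)^2+\theta^2}\quad\text{on }[\tfrac12,2].
\]
It follows that $Ae^{-C\vs}$ is nonincreasing in $\vs$, and that $A\le e^{-c_0/\theta}$ on $[\vs_0,2]$. By \eqref{lam} and \eqref{scales}, for all $\vs\ge\vs_0$, including the times $t\le t_j$,
\[
|A\xi|\le N^Ce^{-c_0/\theta}\le N^{-2}.
\]
Set $\gamma=A\zeta_d$ for $\vs\le\vs_0$, and $\gamma=0$ otherwise. This proves all the assertions at $y=0$. For $|y|\le r$, the additional error is at most $N^Cr$.
\end{proof}

\subsection{Construction of the new solution}\label{s:constr}

The fields $Z$ are defined by $X$, $n$ and $k$. We write $u=\cO(k^{-i})$ if $|Z^\alpha u|\preceq k^{-i}$ for each $\alpha$. The profiles $f,f_1,H$ are evaluated at $kn\cdot y$, and $\chi_r=\chi(y/r)$.

\step{Step 1: The approximate solution}
Set
\[
Y^a=Y+k^{-1}\chi_rAf,\qquad p^a=p-k^{-2}\chi_rA\,\frac{\xi\cdot b}{K|\xi|^2}\,f_1 .
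\]
Since $b=0$ for $t\le\frac12$, we have $p^a=0$ at those times. All errors in this step are supported in $\{|y|\le r\}$. Taylor's formula gives
\begin{equation}\label{va}
v^a-v=-k^{-1}f\,\mathsf d+\cO(k^{-2}),\qquad\text{where}\quad\mathsf d=\chi_rA\,\PP_\xi b\perp\xi .
\end{equation}
The residual of the transport equation is
\[
k^{-1}\chi_rf\,(D_tA-\lambda A)-k^{-1}\chi_rAff'\,\mathsf d\cdot\xi+\cO(k^{-2})=\cO(k^{-2}).
\]

We turn to the pressure equation. Up to $\cO(k^{-2})$, the field $k^{-1}f\mathsf d$ is the divergence of the antisymmetric matrix
\[
k^{-2}f_1|\xi|^{-2}(\mathsf d\otimes\xi-\xi\otimes\mathsf d).
\]
Hence $\div(v^a-v)=\div\cO(k^{-2})$. The other terms occur only when $\kappa>0$. They have the form $k^{-1}f\,\mathsf m+\cO(k^{-2})$, where all ordinary derivatives of $\mathsf m$ are $\preceq1$. Moreover,
\[
k^{-1}f\,\mathsf m=\div\big(k^{-2}f_1\mathsf m\,\xi/|\xi|^2\big)+\cO(k^{-2}).
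\]
In this case $\kappa^{-1}\preceq1$. So in both cases the second residual is $\nk^*\cO(k^{-2})$.

\step{Step 2: Stratification of nearby states}
Let $U'$ belong to the ball of Proposition \ref{p:corr}(iii), with $\delta=k^{-1/4}$. By \eqref{sob}, $U'-U^a$ and its first $Z$-derivatives are bounded by $Ck^{-5/4}$. Together with \eqref{va}, this gives $(v'-v)\cdot\nabla=\sum\sw_iZ_i$ and
\begin{equation}\label{near}
|U'-U|+|D_t'U'-D_tU|\preceq k^{-1},\qquad|\sw_i|+|\div(v'-v)|\preceq k^{-1/4},\qquad|\nabla_{t,x}U'|\le N^C .
\end{equation}
For $|y|\ge r$, we also have $|\nabla_{t,x}(U'-U)|\preceq k^{-1/4}$. In particular, $U'$ is a state. Furthermore,
\begin{equation}\label{grad}
\nabla Y'=\nabla Y+\chi_rf'A\xi+O(k^{-1/5}),\qquad
\nabla v'=\nabla v-\chi_rf'A\,\PP_\xi b\otimes\xi+O(k^{-1/5}).
\end{equation}

Define
\[
g'=g+\mu^{-1}\gamma(t)\chi_rH\ \ge\ g .
\]
By \eqref{prof}, \eqref{near}, \eqref{grad} and Lemma \ref{l:ray},
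\[
|\nabla Y'-g'b'|\le|\nabla Y-gb|+Ch_+\theta\,\chi_r\mathbf 1_{[t_j,T]}+1,\qquad
D_t'g'\le\Gamma g+Ch_+|\dot\gamma|\chi_r+1 .
\]
By (L2) and (L3), $g\ge h/(2\Lambda)$ when $|y|\le r$ and $t\ge t_j$. So \eqref{strat} holds for $U'$ with
\[
\Gamma'=C\Gamma+Ch^{-1}\big(h_+^2\theta^2+h_+|\dot\gamma|\big)\mathbf 1_{[t_j,T]}.
\]
Since $T-t_j\le3/(h\theta^2)$,
\[
\int_0^T\Gamma'\,dt\le C\log N+CR^{12}\le C\log N .
\]
Thus $U'$ is $N^C$-stratified, and $|\nabla_{t,x}g'|\preceq k$. We conclude that $\cB(U')\le N^C$. This follows from \eqref{fred} if $\kappa=0$, and from Lemma \ref{l:compare} if $\kappa>0$.

\step{Step 3: The exact solution and its flow}
Apply Proposition \ref{p:corr} with $v^0=v$, $M=r^{-C}$ and $\delta=k^{-1/4}$. By uniqueness, the resulting solution $U^+$ does not depend on $m$. By \eqref{sob},
\begin{equation}\label{U+}
U^+-U^a=\cO(k^{-3/2}),\qquad U^+-U=\cO(k^{-1}),\qquad\nabla U^+=\cO(1).
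\end{equation}
With \eqref{near}, this proves (a). It also gives $\|U^+\|_{H^{m_0}}\preceq k^{m_0-1}$.

The flow of $U^+$ is $X^+=X\circ\Xi$, where $\Xi$ is the flow of $(v^+-v)\cdot\nabla=\sum\sw_iZ_i$. By \eqref{va} and \eqref{U+},
\[
\sw_i=\cO(k^{-1})\quad(i<d),\qquad\sw_d=\cO(k^{-1/2}).
\]
In the stretched variables, this field is small with all its derivatives. Hence
\begin{equation}\label{Xi}
\Xi^{\pm1}-y=\cO(k^{-1}),\qquad n\cdot(\Xi^{\pm1}-y)=\cO(k^{-3/2}),
\end{equation}
and composition with $\Xi$ preserves the classes $\cO(k^{-i})$. In particular,
\begin{equation}\label{tang}
(\nabla X^+)^{\pm1},\quad U^+\circ X^+,\quad(\nabla U^+)\circ X^+\quad\text{are }\cO(1).
\end{equation}
By \eqref{scales}, $U^+$ satisfies (L1) and (L2) at level $(j+1,m_0)$.

\step{Step 4: The new geometry}
By \eqref{Xi}, we have $\chi_r=1$ and $H=h_+$ along $X^+(t,0)$. The change in $b(T,0)$, the corresponding rotation of the basis, and the displacement of the central trajectory are all $\preceq k^{-1}$. These errors, and those in \eqref{prof} and \eqref{grad}, remain negligible after multiplication by $\theta_+^{-C}$.

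Since $h_+\theta_+^2=R^4h\theta^2$, we have $\vs\le3R^{-4}$ on $[t_{j+1},T]$. Let $\Theta_+$ be the matrix $\Theta$ with $\theta_+$ in place of $\theta$. On this interval, Lemma \ref{l:ray} and \eqref{proj} give
\[
A,\gamma=1+O(R^{-4}),\qquad\Theta_+^{-1}\xi=e_1+e_d+O(R^{-3}),\qquad-\theta_+^{-2}\Theta_+\PP_\xi e_d=e_1-e_d+O(R^{-3}).
\]
The difference $b-\mu e_d$ and the derivative of $b^+$ in the new rescaled time are $O(R^{-4}\theta^3)=O(\theta_+^3/R)$. By \eqref{window}, the old gradients satisfy
\[
\frac{|\Theta_+^{-1}\nabla Y|}{h_+}\le CR^{-5},\qquad\frac{|\Theta_+\nabla v\,\Theta_+^{-1}|}{h_+\theta_+^2}\le CR^{-3}.
\]
Inserting these relations into \eqref{grad}, we obtain \eqref{window} for $U^+$, with error $O(R^{-3})$. Finally, $g^+\ge\gamma h_+/\mu\ge h_+/2$ and $h_+\in[\theta_+^{-2},\theta_+^{-6}]$. This proves (L3).

\subsection{Smoothness before the amplification}

We now prove (b). In this subsection, $U$, $X$, $\Gamma$, the labels $y$, the normal $\xi=\nabla_x(n\cdot y)$ and the rate $\lambda=\nabla Y\cdot\PP_\xi b$ all refer to the \emph{new} solution.

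By \eqref{Xi}, the new normal differs from the old one by $O(k^{-1/3})$. The large term in \eqref{grad} is parallel to the old normal, so it makes a negligible contribution to $\lambda$. Thus the new and old rates differ by at most $1$. Lemma \ref{l:ray} gives
\begin{equation}\label{gain}
\int_{t_j}^T\lambda(t,y)\,dt\ge\frac{c_0}{2\theta}\ge2l\log k\qquad\text{for }|y|\le r .
\end{equation}

Fix a label $y$. Set $\Omega(t)=1$ if $|y|>r$. If $|y|\le r$, set
\[
\Omega(t)=\max\Big\{1,\ k\exp\Big(-\frac1{2l}\int_t^T(\lambda+\Gamma)\Big)\Big\}.
\]
By \eqref{lam}, $\lambda+\Gamma\ge0$. So \eqref{gain} shows that $\Omega(t)=1$ for $t\le t_j$. For $t\le t''$ and $i\le2l$, we have
\begin{equation}\label{prop}
e^{-\int_t^{t''}\lambda}\,\Omega(t'')^i\le e^{\int_0^T\Gamma}\,\Omega(t)^i\preceq\Omega(t)^i .
\end{equation}
A \emph{tangential derivative} is a product of $Z_0,\dots,Z_{d-1}$, possibly empty. We claim that, along the trajectory of $y$ and for $1\le i\le2l$,
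\begin{equation}\label{claim}
\text{every tangential derivative of }(\nabla^iU)\circ X\text{ is }\preceq\Omega^{i-1}.
\end{equation}
For $i=1$, this is \eqref{tang}. Assume it up to an order $i<2l$. Write $u\equiv u'$ if all tangential derivatives of $u-u'$ are $\preceq\Omega^i$ along the trajectory.

Let $E=n\cdot\nabla_yX$. Then $\xi\cdot E=1$, and $\xi\cdot Z_{i'}X=0$ for $1\le i'<d$. The contraction of $\nabla^{i+1}Y$ or $\nabla^{i+2}p$ with $Z_{i'}X$ is a tangential derivative of $\nabla^iU$. Since these tensors are symmetric, \eqref{tang} yields
\[
\nabla^{i+1}Y\equiv\Sigma\,\xi^{\otimes(i+1)},\qquad\nabla^{i+2}p\equiv\Sigma'\,\xi^{\otimes(i+2)},\qquad\kappa\nabla^{i+1}p\equiv0,
\]
where $\Sigma=\nabla^{i+1}Y[E,\dots,E]$ and $\Sigma'=\nabla^{i+2}p[E,\dots,E]$. Differentiating the formula for $v$, we find
\[
\nabla^{i+1}v\equiv-(K\Sigma'\xi+\Sigma b)\otimes\xi^{\otimes(i+1)}.
\]
For $i'\le i$, the quantity $\kappa\nabla^{i'}\partial_tp=D_t(\kappa\nabla^{i'}p)-\kappa v\cdot\nabla\nabla^{i'}p$ is controlled by the induction hypothesis. So the pressure equation gives $\nabla^i\div v\equiv0$. Therefore
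\begin{equation}\label{polar}
K|\xi|^2\Sigma'\equiv-\Sigma\,b\cdot\xi,\qquad\nabla^{i+1}v[E,\dots,E]\equiv-\Sigma\,\PP_\xi b .
\end{equation}

Now apply \eqref{frame} at order $i+1$. The terms with $2\le|I|\le i$ have the weight $\Omega^{i+1-|I|}\Omega^{|I|-1}=\Omega^i$. The remaining term is given by \eqref{polar}. We obtain
\[
\partial_t\Sigma\equiv\lambda\Sigma .
\]
At $t=T$, we have $\Sigma=(n\cdot\nabla)^{i+1}Y(T)$. By the form of the layers, its spatial tangential derivatives are $\preceq\Omega(T)^i$. Duhamel's formula and \eqref{prop} give the bound $\preceq\Omega(t)^i$ for these derivatives, by induction on their order. The time derivatives then follow from the equation. Thus $\Sigma\equiv0$, and $\Sigma'\equiv0$ by \eqref{polar}. This proves \eqref{claim}. For a given $l$, only finitely many derivatives in \eqref{tang} have been used.

The bounds are uniform in $y$. Hence the new solution is $\preceq1$ in $C^{2l}(\R^d)$ for $t\le t_j$, and so is the old one. Their difference is $\preceq k^{-1}$ in $L^\infty$. By interpolation, it is $\preceq k^{-1/2}$ in $C^l$. This completes the proof of Proposition \ref{p:step}. \qed

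\section{Blow-up and consequences for the relaxation limit}\label{s:6}

\subsection{The Cauchy problem of System \eqref{PM}}

\noindent\underline{\textit{\textbf{Proof of Theorem \ref{thm}:}}} Let $l=m+2$. It suffices to prove the theorem with $C\eta$ in place of $\eta$, for small $\eta$ and with $C$ independent of $\eta$.

\step{Step 1: The incompressible part of the cascade}
Let $\kappa=0$. For a large $j$, we create a first layer by applying Section \ref{s:constr} to $U=0$, with $h_+=\theta_+^{-2}$. In this case
\[
X(t,y)=y,\qquad b=\vartheta\chi_0e_d,\qquad\xi=n,\qquad A=1 .
\]
In Steps 1--3 of that section, only the stratification needs a change. We take
\[
g'=1+\frac{h_+\chi_rH}{1+h_+\vartheta}.
\]
Since $\vartheta$ is nondecreasing, $D_t'g'\le1$. Since $|n-e_d|\le h_+^{-1/2}$ and $H\le h_+$,
\[
|\nabla Y'-g'b'|^2\le C+C(\chi_rH)^2\Big(\frac1{h_+}+\frac1{(1+h_+\vartheta)^2}\Big)\le Cg' .
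\]
So we may take $\Gamma'=C$. Condition (L3) follows directly from \eqref{near}, \eqref{grad} and \eqref{proj}, because $\vartheta=1$ on $[t_{j+1},T]\subset[2,T]$. We obtain a solution of level $(j_0,m_0)$, where $j_0=j+1$. The quantity $[U]+|\mu-1|$ is as small as we wish.

We fix $j_0$ large, independently of $\nu$ and $\eta$, and iterate Proposition \ref{p:step}. This gives solutions $U_j$ of $(\mathrm S_0)$ of level $(j,m_0)$, for all $j\ge j_0$. By (a) and (b),
\begin{equation}\label{sharp}
[U_j]+|\mu_j-1|\le\frac1{10},\qquad\sup_{t\le1}\|U_j(t)\|_{C^l}\le C_\sharp,
\end{equation}
where $C_\sharp$ is independent of $j$, $\nu$ and $\eta$. We now fix $\nu\le\nu_0$ such that
\begin{equation}\label{nu}
\nu(C_\sharp+2)\le\eta .
\end{equation}
This fixes $\Phi^\kappa$, and the constants in (P1)--(P2) for $\kappa>0$.

\step{Step 2: Turning on the compressibility}
Let $U=U_j$, $N=k_j$ and $\kappa=N^{-\Lambda}$. We shall choose first $\Lambda$ and then $j$ large. In particular, $\log(e/\kappa)\le N$. The exponents $C$ in this step do not depend on $\Lambda$ or $j$. Set
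\[
p^a=\big(1-\chi(\kappa^{-1/2}D)\big)p,\qquad U^a=(Y,\nk p^a).
\]
We have $\bar K\Delta p=-\div((K-\bar K)\nabla p+F)$, and the field on the right is supported in $B_{2R_0}$. By Lemma \ref{l:reg}, $\widehat{\nabla p}$ and its time derivatives are therefore bounded by $N^C$. It follows that, in each fixed space $H^{m'}(Q)$,
\[
\|\nabla(p^a-p)\|_{H^{m'}}\le N^C\kappa^{d/4},\qquad\|\kappa p^a\|_{H^{m'}}\le N^C\kappa^{1/2}.
\]
Let $v^a$ be the velocity of $U^a$ for \eqref{S}, and $v$ the velocity of $U$ for $(\mathrm S_0)$. By (P2), $\|v^a-v\|_{H^{m'}}\le N^C\kappa^{1/2}$.

The residuals of $U^a$ are
\[
(v^a-v)\cdot\nabla Y\qquad\text{and}\qquad\kappa^2a\,\partial_tp^a+\div(v^a-v)-\kappa c(t,x,U^a).
\]
By (P2), $c(t,x,U^a)-c(t,x,Y,0)$ has norm at most $N^C\kappa^{1/2}$ in $H^{m'}$. The function $c(t,x,Y,0)$ is supported in $B_{2R_0}$, so Lemma \ref{l:hardy} applies to it and to its derivatives. Hence conditions (i), (ii) and (iv) of Proposition \ref{p:corr} hold at the order $m_0+l$, with
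\[
v^0=v,\qquad J=1,\qquad k=1,\qquad\delta=\kappa^{1/4},\qquad M=N^C .
\]

Let $U'$ be in the ball of (iii). Then $U'-U$, $v'-v$ and $b'-b$ are bounded by $N^C\delta$ in $C^2(Q)$. For large $\Lambda$, $U'$ is thus a state. It is $N^C$-stratified, with the same $g$ and with $\Gamma'=3\Gamma$. Lemma \ref{l:smallk} gives $\cB(U')\le N^C$, which is (iii).

We obtain a solution $\widetilde U_j$ of \eqref{S} with the same final value $Y(T)$, and
\[
\|\widetilde U_j-U_j\|_{H^{m_0+l}(Q)}\le N^{C-\Lambda/2}.
\]
In the labels of $U_j$, its flow is within $N^{C-\Lambda/2}$ of the identity in $C^1$. The quantities in (L3), and the time $t_j$, change by at most the same amount. Their time derivatives are bounded by $N^C$. So $\widetilde U_j$ is of level $(j,\Lambda)$ if $\Lambda$ is large. We fix such a $\Lambda$, and then $j=j_1$ large. Note that $\kappa\to0$ as $j_1\to\infty$.

\step{Step 3: Convergence and blow-up}
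Keeping $\kappa$ fixed, we iterate Proposition \ref{p:step} from $\widetilde U_{j_1}$. By (a), the condition $[U]+|\mu-1|\le\frac13$ persists. We obtain solutions $\widetilde U_j$ for all $j\ge j_1$. Since $h_j\theta_j^2\to\infty$, we have $t_j\uparrow T$.

By (b), $\widetilde U_j$ converges in $C([0,T'];C^{l'}(\R^d))$, for every $T'<T$ and every $l'$. The limit $U$ is a smooth solution of \eqref{S} on $[0,T)\times\R^d$, and $|U|+|\div v|\le1$. By \eqref{sharp},
\begin{equation}\label{Cl}
\sup_{t\le1}\|\widetilde U_j(t)\|_{C^l}\le C_\sharp+2\qquad\text{for all }j\ge j_1 .
\end{equation}
By (a), the increments are summable in $L^\infty(0,T;C^{0,\alpha})$ for each $\alpha<1$. By (L1) and the bound on $v$ in (P1), $Y$ is supported in $B_{R_0}$.

Let $t\in[t_j,t_{j+1}]$. Take a point whose label for $\widetilde U_j$ satisfies $|y|=k_j^{-j}$. By \eqref{window} and (L2), $|\nabla\widetilde Y_j|\ge h_j/2$ at this point. By (a), the next layer changes the gradient there by at most $1$. By (b), so does the sum of all later layers. Hence
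\begin{equation}\label{blow}
\|\nabla Y(t)\|_{L^\infty}\ge\frac{h_j}2-2\longrightarrow\infty\qquad\text{as }t\uparrow T .
\end{equation}

\step{Step 4: Sobolev regularity and size of the data}
Since $U=0$ is a solution, the pressure of $\widetilde U_j$ satisfies a linear equation
\[
\kappa^2\partial_tp+a^{-1}\nk^*(\cM\widetilde U_j)=0,
\]
whose second-order part is $-a^{-1}\div(K\nabla p)$. Suppose that $\widetilde U_j$ is bounded in $L^\infty(0,T';C^{l'})$. Then so are $a^{-1}$ and $\cM$. The proof of \eqref{forward} bounds $\kappa p$ in $L^\infty(0,T';L^2)$ and $\nabla p$ in $L^2(0,T';L^2)$. For $1\le i\le l'-2$, apply $\nabla^i$ to the equation and multiply by $\nabla^ip$. This gives
\[
\frac d{dt}\|\kappa\nabla^ip\|_{L^2}^2+C^{-1}\|\nabla^{i+1}p\|_{L^2}^2\le C\big(\|\nk p\|_{H^{i-1}}^2+\|Y\|_{H^i}^2\big).
\]
By induction, $\kappa p$ is bounded in $L^\infty(0,T';H^{l'-2})$. The bound depends on the $C^{l'}$ bound, but not otherwise on $j$ or $\kappa$. Letting $j\to\infty$ and using the equations, we get $(Y,p)\in C([0,T);H^\infty)$. By \eqref{Cl}, $\|\kappa p(1)\|_{H^m}\le C_{\nu,\eta}$.

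We return to $(z,\pi)$ by \eqref{scale}, and take $t=1$ as the initial time. The interval $1\le t<T$ corresponds to a bounded interval $0\le s<S_*$. By \eqref{nu}, \eqref{Cl} and Lemma \ref{l:base}, the initial data satisfy
\[
\|z\|_{H^m}\le C\eta,\qquad\|\kappa\Phi\|_{\dot H^{\frac d2-1}}\le\eta+C_{\nu,\eta}\kappa,\qquad\|\kappa\Phi\|_{\dot H^m}+\|\kappa^2\psi p\|_{H^m}\le C_{\nu,\eta}\kappa .
\]
Here we used the invariance of the $\dot H^{d/2-1}$ norm under $\Phi^\kappa\mapsto\kappa\Phi^\kappa(\kappa\,\cdot)$. At all times,
\[
|z|\le\nu\le\eta,\qquad|\pi|+|V|+|\div V|\le C_{\nu,\eta}\kappa .
\]
We take $j_1$ so large that $C_{\nu,\eta}\kappa\le\eta$. The standard composition estimates transfer these bounds to $(\beta_\pm,\varrho_\pm)$. Finally, $z$ is a smooth function of $(\beta_+,\Pi)$, and $\nabla\Pi$ is bounded. So \eqref{blow} gives $\|\nabla\beta_+(s)\|_{L^\infty}\to\infty$. \qed

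\subsection{Time-relaxation limit: Systems \eqref{BN} and $(\mathrm K_\tau)$}

\noindent\underline{\textit{\textbf{Proof of Corollary \ref{cor}:}}} Suppose that \eqref{unif} holds. The masses $\beta_\pm^n\varrho_\pm^n$ are equicontinuous. Along a subsequence they converge locally uniformly, and $V^n$ converges weakly-$*$ to some $V'\in L^2(0,S_*;W^{1,\infty})$.

Choose functions $\mathcal H_\pm$ with $\varrho_\pm\mathcal H_\pm'-\mathcal H_\pm=P_\pm$. For \eqref{BN}, the internal energy $\mathcal H=\sum_\pm\beta_\pm\mathcal H_\pm(\varrho_\pm)$ satisfies
\[
\partial_s\mathcal H+\div(\mathcal HV)+\Pi\div V=-\frac{\beta_+\beta_-}{\varepsilon\tau}(P_+-P_-)^2 .
\]
Integrating against a spatial cut-off, we find that $P_+(\varrho^n_+)-P_-(\varrho^n_-)\to0$ in $L^2_{\rm loc}$. For $(\mathrm K_\tau)$, this difference is zero. At fixed masses, $P_+-P_-$ is strictly decreasing in $\beta_+$. Hence $(\beta_\pm^n,\varrho_\pm^n)$ converges in $L^2_{\rm loc}$. The inertial terms tend to zero as distributions. The limit therefore gives a solution $(z',\pi')$ of \eqref{zp}. It has the same data as the solution $(z,\pi)$ of Theorem \ref{thm}, and it is uniformly Lipschitz in $x$ on $[0,S_*]$.

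Let $\sigma=z'-z$, $q=\pi'-\pi$ and $D'=\partial_s+V'\cdot\nabla$. Write $\cK'$ and $\cA'$ for the coefficients at $(z',\pi')$. On $[0,S]$, with $S<S_*$,
\[
V'-V=-\cK'\nabla q+O(|\sigma|+|q|),\qquad
|D'\sigma|+|\cA'D'q+\div(V'-V)|\le C(|\sigma|+|q|+|\nabla q|).
\]
The functions $V'$, $\div V'$ and $D'\cA'$ belong to $L^1(0,S;L^\infty)$. Multiply the two equations by $e^{-\langle x\rangle}\sigma$ and $e^{-\langle x\rangle}q$, respectively, and integrate. The terms containing $\nabla q$ are absorbed by $\int e^{-\langle x\rangle}\cK'|\nabla q|^2$. Gr\"onwall's lemma gives $\sigma=q=0$. The same argument shows that the solution of Theorem \ref{thm} is the only smooth solution with its data.

Thus $\nabla\beta_+$ is bounded on $[0,S_*)\times\R^d$, which contradicts \eqref{small}. \qed

\end{document}
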